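\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry,lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\lo}{\underline{\Delta}}
\newcommand{\hi}{\overline{\Delta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\begin{document}

\title{Endogenous Consideration and the\\ Distribution of Consumer Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: What does demand reveal about the distribution of gains and losses from a price change when consumers decide, at a cost, which products to consider? We allow each consumer an arbitrary, unobserved search technology. If consumers are risk neutral toward the compensating transfer, the distribution of ex-ante compensating variation is a mean-preserving contraction of the one given by the full-consideration formula. Whenever demand is consistent with stable consideration, every such contraction can occur, so this is the exact identified set. Heterogeneity and ordinal income effects are unrestricted. Without risk neutrality, a bound on the variation of marginal utility gives closed-form, pointwise sharp bounds on the welfare distribution. For arbitrary demand observed at finitely many budgets, sharp bounds solve a linear program of polynomial size.

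\section{Introduction}

If a tax changes which products people look at, can an economist still tell from purchases how its burden is distributed? Bhattacharya (2015, 2018) showed that, under full consideration, a simple functional of structural choice probabilities gives the entire distribution of compensating variation. Call this distribution $F$. Bhattacharya and Martin (2026) show that $F$ remains correct when consideration sets are limited and unobserved, provided that they do not move with prices or income. In economic models of consideration, however, they do move. A consumer who learns that a subsidy has ended may visit other dealers, read other reviews, or stop looking.

Bhattacharya and Martin examine one departure from stability, in which sets shrink as prices rise. Their bounds require an outside limit on the share of consumers whose sets change, and leave mean compensation unbounded above. They set aside the question of sharpness because consideration also depends on information and search costs. This paper solves the identification problem when information and search costs determine consideration.

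Each consumer chooses a \emph{plan}: a costly lottery over what she will consider and what she will learn. The available plans and their costs are arbitrary and differ across consumers. Fixed-sample search, sequential search and rational inattention are special cases. Consideration sets may expand, contract or be replaced when prices change, and they may do so for everyone. Compensating variation $C$ is the transfer that restores expected utility net of search costs, allowing the consumer to revise her plan.

Our main result, Theorem \ref{thm:main}, assumes risk neutrality toward this transfer. For every demand system that the stable-consideration model can generate,
\begin{equation*}
\{\text{distributions of }C\text{ consistent with demand}\}
=\{\text{mean-preserving contractions of }F\}.
\end{equation*}
The inclusion from left to right holds for all other demand systems too. Hence mean compensation is point identified, search costs included, without any data on search. The usual formula gives the worst case for every criterion that is averse to unequal losses. Its quantiles can be badly wrong, but their sharp bounds are tail averages of $F$.

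The difficulty is that $F$ is assembled from demand at many budgets, and a consumer may search differently at each. Her purchases need not resemble those of any population of utility maximizers. We show that, along the particular price path used by the formula, her choice probabilities nevertheless trace out a distribution function, and that its mean is her own compensating variation.

Section 2 describes the model and Section 3 discusses earlier work. Section 4 proves the main result. Section 5 replaces risk neutrality with a bound on the variation of marginal utility, and shows that some such restriction is indispensable. Section 6 treats arbitrary demand at finitely many budgets and gives an illustration. The appendices cover changes in the menu and divisible goods.

\section{Setting and assumptions}

The alternatives are $\mathcal{J}=\{0,\ldots,J-1\}$. A \emph{budget} is a vector $x\in\mathbb{R}^J$ of residual incomes, that is, income minus each price. A scalar added to a vector is added to every coordinate, $\vee$ and $\wedge$ denote coordinatewise maximum and minimum, and $u_+=\max\{u,0\}$. Income is $y$ and prices move from $p$ to $p'$. Put
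\begin{equation*}
m=y-p,\qquad m'=y-p',\qquad \Delta=p'-p,\qquad
I=[\lo,\hi]=[\min_j\Delta_j,\max_j\Delta_j],
\end{equation*}
and assume $\lo<\hi$. Note that $m'+\lo\leq m\leq m'+\hi$. Everything is conditional on observed covariates. All spaces are standard Borel and all maps are taken to be jointly measurable.

An \emph{outcome} $\omega=(\eta,S)$ consists of a nonempty consideration set $S\subseteq\mathcal{J}$ and the tastes $\eta$ that the consumer holds when she buys. Her utility from $j$ is then $U_j(x_j;\eta)$.

\begin{assumption}[Preferences]\label{a:pref}
Each $U_j(\cdot;\eta):\mathbb{R}\to\mathbb{R}$ is continuous and strictly increasing.
\end{assumption}

Let $V_\omega(x)=\max_{j\in S}U_j(x_j;\eta)$, and let the purchase $d(x;\omega)$ be a maximizer. Ties may be broken in any way. Define the continuous, strictly increasing functions
\begin{equation*}
f_\omega(s)=V_\omega(m+s),\qquad g_\omega(t)=V_\omega(m'+t).
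\end{equation*}
There is a unique $X=X(\omega)\in I$ with $g_\omega(X)=f_\omega(0)$. This is the ex-post compensating variation studied by Bhattacharya and Martin.

A consumer $\theta$ has a set $\Sigma_\theta$ of \emph{plans}. A plan $\sigma$ is a probability distribution over outcomes, and has utility cost $k_\theta(\sigma)$. Her indirect utility is
\begin{equation}
W_\theta(x)=\max_{\sigma\in\Sigma_\theta}\{\E_\sigma V_\omega(x)-k_\theta(\sigma)\}.\label{eq:W}
\end{equation}

\begin{assumption}[Optimal consideration]\label{a:opt}
The distribution of $\theta$, the sets $\Sigma_\theta$ and the costs $k_\theta$ do not depend on the budget. The expectations in (\ref{eq:W}) are finite, $W_\theta$ is continuous, and at each budget the consumer follows a plan that attains the maximum.
\end{assumption}

In fixed-sample search (Stigler, 1961), a plan specifies the products to inspect. In sequential search (Weitzman, 1979), it specifies what to inspect next and when to stop; values may be correlated. Under rational inattention (Mat\v{e}jka and McKay, 2015), it specifies a signal, and $U_j$ is posterior expected utility. Since $\eta$ may record the search history, costs may also be paid in money or enter utility nonadditively. Components of price that are discovered through search belong in $\eta$. Assumption \ref{a:opt} does require that consumers know about the policy and respond optimally. It excludes unnoticed taxes and mechanical price filters that work against the consumer's interest.

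Let $q_j(x;\theta)$ be the probability that consumer $\theta$ buys $j$ under the plan she follows at $x$. The analyst knows only structural demand, $q_j(x)=\E q_j(x;\theta)$. Compensating variation $C=C(\theta)$ solves
\begin{equation}
W_\theta(m'+C)=W_\theta(m).\label{eq:C}
\end{equation}
It exists, is unique and lies in $I$, because $t\mapsto W_\theta(m'+t)$ is continuous and strictly increasing. We write $G$ for its distribution across consumers.

A consumer is \emph{stable} if she has one plan and it has one outcome. Then $C=X$. Demand has a \emph{stable rationalization} if some population of stable consumers generates it at all budgets. This includes the logit, nested logit, probit and random-coefficient specifications in which utility increases with residual income. A consumer with one plan, known tastes and a random set $S$ has the ex-ante compensation defined in Appendix A of Bhattacharya and Martin. As they observe, an ex-ante measure depends on the cardinal scale of utility. Section 4 uses the following restriction on that scale.

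\begin{assumption}[Risk neutrality toward the transfer]\label{a:neutral}
For each $\theta$ there is $\lambda_\theta>0$ such that, almost surely under each of her plans, $g_\omega$ is affine on $I$ with slope $\lambda_\theta$.
\end{assumption}

The assumption holds under quasilinearity, $U_j(x_j;\eta)=\lambda_\theta x_j+v_j(\eta)$. But it does not restrict the ordinal preferences at any outcome. To \emph{rescale} an outcome is to compose all its utilities with one continuous, strictly increasing function $h_\omega$, which leaves $d$ and $X$ unchanged. The choice
\begin{equation}
h_\omega(u)=g_\omega^{-1}(\bar u)+\arctan(u-\bar u),\qquad
\bar u=\text{the point of }g_\omega(I)\text{ nearest to }u,\label{eq:rescale}
\end{equation}
makes $g_\omega(t)=t$ on $I$ and makes utilities uniformly bounded. Thus the assumption is a normalization for stable consumers, and the model contains that of Bhattacharya and Martin with all its income effects. For searchers the assumption has content: at the final prices, a transfer in $I$ may change what is bought, but not the ranking of plans. Section 5 drops it.

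\section{Relation to existing literature}

Formulas for the distribution of $X$ are due to Dagsvik and Karlstr\"om (2005) for additive shocks and to Bhattacharya (2015, 2018) for general heterogeneity. Cap\'eau et al.\ (2023) and Fukasawa (2026) develop them further under full consideration. Allen (2024) and Bhattacharya and Martin (2026) allow limited consideration that does not respond to prices. We take from Bhattacharya (2018) and Bhattacharya and Martin the device of evaluating demand at the coordinatewise maximum of two budgets.

Under quasilinearity, it is well known that an envelope argument recovers \emph{mean} welfare from demand. See Small and Rosen (1981) for random utility, Allen and Rehbeck (2019) for perturbed utility, and Milgrom and Segal (2002) for general envelope theorems. Our subject is the whole distribution. It is also known that certain searchers behave like averages of random utility maximizers; see Kleinberg et al.\ (2016), Armstrong (2017) and Choi et al.\ (2018) for Weitzman's model, and Fosgerau et al.\ (2020) for a related equivalence under rational inattention. Given such a representation, a convex-order bound would follow directly from Jensen's inequality. Example \ref{ex:joint} shows that no such representation exists in general.

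Mean-preserving contractions are the standard description of distributions of posterior means (Gentzkow and Kamenica, 2016), and our sharpness proofs use the pooling constructions of that literature. Kocourek et al.\ (2024) and Kang and Vasserman (2025) use information design to bound total surplus, under imperfect optimization and incomplete knowledge of demand respectively. Closest in spirit are Sandomirskiy and Ushchev (2024). They bound welfare over all homothetic populations that generate a given market demand, by concavification over a space of preferences. Appendix B applies our argument to their model.

Bounds based on limited income effects go back to Willig (1976), and to Hausman and Newey (2016) under general heterogeneity. Section 6 uses inequalities in the style of Afriat (1967) and Brown and Calsamiglia (2007).

\section{Welfare from demand under optimal consideration}

\subsection{The identified set}

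Let $J_t=\{j:\Delta_j\leq t\}$ and $m(t)=m\vee(m'+t)$. The budget $m(t)$ arises at income $y+t$ and prices $p_j+\min\{\Delta_j,t\}$. Adding a constant to income and all prices keeps the price of an outside option at zero. The full-consideration formula is
\begin{equation}
B(t)=\sum_{j\in J_t}q_j(m(t)).\label{eq:B}
\end{equation}
The following lemma restates the classification argument of Bhattacharya and Martin, allowing for ties.

\begin{lemma}\label{lem:class}
Let $x=(m+s)\vee(m'+t)$. Then $V_\omega(x)=\max\{f_\omega(s),g_\omega(t)\}$. If $d(x;\omega)\in J_{t-s}$, then $g_\omega(t)\geq f_\omega(s)$; otherwise $f_\omega(s)\geq g_\omega(t)$. In particular,
\begin{equation}
V_\omega(m(t))=g_\omega(\max\{X,t\}),\qquad
\{X<t\}\subseteq\{d(m(t);\omega)\in J_t\}\subseteq\{X\leq t\}.\label{eq:class}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} The first claim follows from monotonicity of each $U_j$. If the purchase $j$ is in $J_{t-s}$, then $x_j=m'_j+t$, so $V_\omega(x)\leq g_\omega(t)$. Otherwise $x_j=m_j+s$, so $V_\omega(x)\leq f_\omega(s)$. Taking $s=0$ and using $f_\omega(0)=g_\omega(X)$ gives (\ref{eq:class}). \hfill$\square$

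\medskip
For distributions with finite means, write $G\cx F$ if $\int\phi\,dG\leq\int\phi\,dF$ for every convex $\phi$. Then $G$ is called a mean-preserving contraction of $F$. By Strassen (1965, Theorem 8), $G\cx F$ if and only if there is a Markov kernel $\kappa$ with
\begin{equation}
\int\kappa(c,\cdot)\,G(dc)=F,\qquad \int u\,\kappa(c,du)=c\quad\text{for $G$-almost every }c.\label{eq:strassen}
\end{equation}

\begin{theorem}[Identified set for the welfare distribution]\label{thm:main}
Suppose Assumptions \ref{a:pref}--\ref{a:neutral} hold.
\begin{enumerate}
\item[(a)] The function $B$ is nondecreasing, its right-continuous version $F$ is a distribution function on $I$, and $G\cx F$.
\item[(b)] If demand has a stable rationalization, then every $G'\cx F$ is the distribution of $C$ in a population that satisfies Assumptions \ref{a:pref}--\ref{a:neutral} and generates the same demand at all budgets.
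\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} (a) Fix $\theta$ and divide her utilities and costs by $\lambda_\theta$. Put
\begin{equation*}
w(t)=W_\theta(m(t)),\qquad b_\theta(t)=\sum_{j\in J_t}q_j(m(t);\theta),\qquad
\beta(\sigma)=\E_\sigma g_\omega(\lo)-\lo-k_\theta(\sigma).
\end{equation*}
By Assumption \ref{a:neutral} and (\ref{eq:class}), for $t\in I$,
\begin{equation}
W_\theta(m'+t)=t+\max_\sigma\beta(\sigma),\qquad
w(t)=\max_\sigma\big\{\beta(\sigma)+\E_\sigma\max\{X,t\}\big\}.\label{eq:w}
\end{equation}
For all $t,t'\in I$ and every outcome,
\begin{equation*}
\max\{X,t'\}-\max\{X,t\}\geq(t'-t)\,\mathbf{1}\{d(m(t);\omega)\in J_t\}.
\end{equation*}
Indeed, if the indicator is one, then $X\leq t$ and the left side is at least $t'-t$. If it is zero, then $X\geq t$ and the left side is nonnegative. Take expectations under the plan followed at $m(t)$. That plan is also available at $m(t')$, so
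\begin{equation}
w(t')-w(t)\geq(t'-t)\,b_\theta(t).\label{eq:subgrad}
\end{equation}
Exchanging $t$ and $t'$ gives, for $t<t'$,
\begin{equation*}
(t'-t)\,b_\theta(t)\leq w(t')-w(t)\leq(t'-t)\,b_\theta(t').
\end{equation*}
Hence $b_\theta$ is nondecreasing on $I$, and Riemann sums give $w(\hi)-w(\lo)=\int_Ib_\theta$. Also $b_\theta(t)=0$ for $t<\lo$ and $b_\theta(t)=1$ for $t\geq\hi$. Its right-continuous version $F_\theta$ is therefore a distribution function on $I$.

Now $m(\lo)=m$ and $m(\hi)=m'+\hi$. By (\ref{eq:C}) and (\ref{eq:w}),
\begin{equation*}
w(\hi)-w(\lo)=W_\theta(m'+\hi)-W_\theta(m'+C)=\hi-C.
\end{equation*}
Consequently,
\begin{equation}
C(\theta)=\hi-\int_IF_\theta(t)\,dt=\int t\,dF_\theta(t).\label{eq:mean}
\end{equation}
Since $B=\E b_\theta$, the function $B$ is nondecreasing, and $F=\E F_\theta$ by dominated convergence. For convex $\phi$, Jensen's inequality gives $\E\phi(C)\leq\E\int\phi\,dF_\theta=\int\phi\,dF$.

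(b) Let $\mu$ be the distribution of outcomes in a stable rationalization, and rescale each outcome by (\ref{eq:rescale}). By (\ref{eq:class}), $\mu(X<t)\leq B(t)\leq\mu(X\leq t)$, so $X$ has distribution $F$ under $\mu$. Take a kernel $\kappa$ satisfying (\ref{eq:strassen}) for $G'$. Index consumers by $c\sim G'$, and give consumer $c$ the single, costless plan
\begin{equation*}
\sigma_c=\int\mu(\,\cdot\mid X=u)\,\kappa(c,du).
\end{equation*}
Utilities are bounded, so $W_c$ is finite and continuous, and Assumption \ref{a:neutral} holds with $\lambda_c=1$. Since $\int\sigma_c\,G'(dc)=\mu$, demand is unchanged at every budget. Finally, $W_c(m'+t)=t$ on $I$ and $W_c(m)=\E_{\sigma_c}X=c$. Thus $C=c$ almost surely. \hfill$\square$

\medskip
The consumers constructed in part (b) never revise their plans. So, for these demand systems, once consumers may be uncertain about their outcomes, letting them optimize their consideration causes no further loss of identification.

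\begin{corollary}[Means, dispersion and quantiles]\label{cor:main}
Under Assumptions \ref{a:pref}--\ref{a:neutral}:
\begin{enumerate}
\item[(i)] Mean compensation is identified: $\E C=\hi-\int_IB(t)\,dt$.
\item[(ii)] For convex $\phi$, $\phi(\E C)\leq\E\phi(C)\leq\int\phi\,dF$.
\item[(iii)] For $0<\tau<1$, every $\tau$-quantile of $C$ lies in
\begin{equation*}
\left[\frac1\tau\int_0^\tau F^{-1}(u)\,du,\ \frac1{1-\tau}\int_\tau^1F^{-1}(u)\,du\right].
\end{equation*}
\item[(iv)] $G=F$ if and only if $b_\theta(t)\in\{0,1\}$ for almost every $(\theta,t)$.
\end{enumerate}
If demand has a stable rationalization, the bounds in (ii) and (iii) are sharp.
\end{corollary}

\noindent\textbf{Proof.} Part (i) follows from (\ref{eq:mean}), and (ii) from the theorem and Jensen's inequality. Mixtures of $F$ and the point mass at its mean attain every value in (ii). For (iii), a $\tau$-quantile of $G$ is at least
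\begin{equation*}
\frac1\tau\int_0^\tau G^{-1}=\max_c\Big\{c-\frac1\tau\int(c-u)_+\,dG(u)\Big\}\geq\frac1\tau\int_0^\tau F^{-1},
\end{equation*}
and the upper bound is symmetric. The distribution with masses $\tau$ and $1-\tau$ at the two endpoints is a contraction of $F$, and every point between them is one of its $\tau$-quantiles. For (iv), (\ref{eq:mean}) gives $\operatorname{Var}F-\operatorname{Var}G=\E\operatorname{Var}F_\theta$. So $G=F$ exactly when almost every $F_\theta$ is a point mass. \hfill$\square$

\medskip
Stable consumers satisfy the condition in (iv), which recovers Theorem 1 of Bhattacharya and Martin. Part (iv) also marks the limit of that theorem. The formula strictly overstates the variance of compensation unless consumers know, before searching, whether they will buy from $J_t$.

\subsection{The role of search}

Theorem \ref{thm:main} might suggest that searchers are always averages of stable consumers. They are not, and the theorem fails for the joint distribution of several reforms.

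\begin{example}[No joint version]\label{ex:joint}\upshape
There are three alternatives, with $U_j(x_j)=x_j$ and ties broken by index. One third of consumers consider all three. The rest choose one of three shops. Each shop is tied to a different pair of alternatives and displays one member of its pair, with equal probabilities. The cheapest alternative has share $2/3$, the next $1/3$, and the dearest none. This demand has a stable rationalization in which each pair is considered by one third of consumers.

Start from equal prices and consider three reforms, each cutting one price by one unit. A consumer's three gains sum to $3$ in the first group and to $3/2$ in the second, with mean $2$. In any stable rationalization the dearest alternative has zero share, so by continuity almost everyone has at least two best alternatives at equal prices. Her gains then sum to at least $2$. By Corollary \ref{cor:main}(i), they sum to exactly $2$ almost surely. No averaging of these consumers reproduces the true population.
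\end{example}

In binary choice, the whole identified set is already generated by the simplest search model, even if the search cost is known. The proof uses the reservation values of Weitzman (1979), in the form found in Choi et al.\ (2018).

\begin{proposition}[Sharpness with a known search cost]\label{prop:pandora}
Let $J=2$, and let demand be that of full consideration with utilities $x_0$ and $x_1+v$, where $v$ has an atomless distribution. Fix $k>0$. Every $G'\cx F$ arises, with the same demand, in a population of quasilinear consumers who must pay $k$ to inspect alternative 1 before they can buy it.
\end{proposition}

\noindent\textbf{Proof.} The proof of Theorem \ref{thm:main}(b) splits the distribution of $v$ into distributions $\nu_c$, $c\sim G'$, under which $\xi(v)=X(v)-c$ has mean zero. Each $\nu_c$ is a mixture of distributions on at most two points with the same property. To see this, keep the points with $\xi=0$ as point masses. Draw pairs with $\xi(v)<0<\xi(v')$ with density $(\xi(v')-\xi(v))/\int\xi_+\,d\nu_c$ relative to $\nu_c\otimes\nu_c$, and weight each pair so that $\xi$ has mean zero.

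Suppose one such distribution puts probability $\pi>0$ on $v_H$ and the rest on $v_L\leq v_H$. Take a searcher whose value is $v_H+k/\pi$ with probability $\pi$ and $v_L$ otherwise. With $r=x_0-x_1$, her surplus over $x_0$ is
\begin{equation*}
\big[\pi(v_H+k/\pi-r)_++(1-\pi)(v_L-r)_+-k\big]_+=\pi(v_H-r)_++(1-\pi)(v_L-r)_+.
\end{equation*}
Her compensation is therefore $c$. She inspects if $r<v_H$ and does not if $r>v_H$, so her demand equals that of the two-point distribution unless $r\in\{v_L,v_H\}$. For each $r$, this exception has probability zero. \hfill$\square$

\section{Risk attitudes and income-dependent search}

We now drop Assumption \ref{a:neutral} and bound the share of consumers compensated by a given transfer $a\in I$. Fix $K\geq1$.

\begin{assumption}[Bounded variation in marginal utility]\label{a:K}
For each $\theta$ there is $\lambda_\theta>0$ such that, almost surely under each of her plans, the difference quotients of $g_\omega$ on $\{t\leq a:g_\omega(t)\geq f_\omega(0)\}$, and those of $f_\omega$ on $\{s\leq0:f_\omega(s)\geq g_\omega(a)\}$, lie in $[\lambda_\theta,K\lambda_\theta]$.
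\end{assumption}

It suffices that each consumer's marginal utility of money vary by at most a factor $K$ across alternatives, outcomes and the relevant residual incomes. For utility $\gamma_\theta\log x_j+\varepsilon_j$ on the relevant range, one can take $K$ to be the ratio of the largest to the smallest residual income on the path below. Income may now affect the choice of plan. For each outcome, at most one of the two sets in the assumption has more than one point, so the assumption is again a normalization for stable consumers.

We keep the prices $p_j+\min\{\Delta_j,t\}$ but cap income at $y+a$. The resulting budgets and demand are
\begin{equation*}
z(t)=\big(m-(t-a)_+\big)\vee\big(m'+\min\{t,a\}\big),\qquad B_a(t)=\sum_{j\in J_t}q_j(z(t)).
\end{equation*}
The path rises from $z(\lo)=m$ to $z(a)=m(a)$ and then falls to $z(\hi)=m'+a$. For $\alpha\in[0,1]$, define
\begin{align*}
\Phi_+(\alpha)&=K\int_a^{\hi}\min\{\alpha,1-B_a(t)\}\,dt-\int_{\lo}^a\big(\alpha-1+B_a(t)\big)_+\,dt,\\
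\Phi_-(\alpha)&=K\int_{\lo}^a\min\{\alpha,B_a(t)\}\,dt-\int_a^{\hi}\big(\alpha-B_a(t)\big)_+\,dt.
\end{align*}
Both functions are continuous and concave, and vanish at zero. Let $\alpha_\pm$ be the largest $\alpha\in[0,1]$ with $\Phi_\pm(\alpha)\geq0$.

\begin{theorem}[Sharp bounds on the share compensated]\label{thm:K}
Under Assumptions \ref{a:pref}, \ref{a:opt} and \ref{a:K},
\begin{equation}
1-\alpha_+\leq\Pr(C<a)\leq\Pr(C\leq a)\leq\alpha_-.\label{eq:Kbounds}
\end{equation}
If demand has a stable rationalization, each outer inequality is an equality in some population that satisfies these assumptions and generates the same demand at all budgets. If that rationalization is quasilinear, all marginal utilities in this population can be taken to lie in $[1,K]$.
\end{theorem}

\noindent\textbf{Proof.} \emph{Step 1: a threshold for each outcome.} If $X\leq a$, put $Z=X$. If $X>a$, then $f_\omega(a-\hi)\leq g_\omega(a)<f_\omega(0)$, and we define $Z\in(a,\hi]$ by $f_\omega(a-Z)=g_\omega(a)$. In both cases $g_\omega(\min\{t,a\})-f_\omega(-(t-a)_+)$ has the sign of $t-Z$. Lemma \ref{lem:class} therefore gives
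\begin{equation}
\{Z<t\}\subseteq\{d(z(t);\omega)\in J_t\}\subseteq\{Z\leq t\}.\label{eq:Z}
\end{equation}
It also shows how $V_\omega(z(t))$ varies. If $Z\leq a$, it equals $g_\omega(t)$ on $[Z,a]$. If $Z>a$, it equals $f_\omega(a-t)$ on $[a,Z]$. It is constant on either side of the interval in question.

\emph{Step 2: one consumer.} Fix $\theta$ and normalize $\lambda_\theta=1$. Let $\sigma_t$ be her plan at $z(t)$, and put $\psi(t)=W_\theta(z(t))$ and $b(t)=\sum_{j\in J_t}q_j(z(t);\theta)$. For $t<t'\leq a$, Step 1 and Assumption \ref{a:K} give
\begin{equation*}
(t'-t)\mathbf{1}\{Z\leq t\}\leq V_\omega(z(t'))-V_\omega(z(t))\leq K(t'-t)\mathbf{1}\{Z<t'\}.
\end{equation*}
Integrate the first inequality under $\sigma_t$ and the second under $\sigma_{t'}$. Optimality and (\ref{eq:Z}) yield
\begin{equation*}
(t'-t)\,b(t)\leq\psi(t')-\psi(t)\leq K(t'-t)\,b(t').
\end{equation*}
For $a\leq t<t'$, similarly,
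\begin{equation*}
(t'-t)\mathbf{1}\{Z\geq t'\}\leq V_\omega(z(t))-V_\omega(z(t'))\leq K(t'-t)\mathbf{1}\{Z>t\}.
\end{equation*}
Integrating the first inequality under $\sigma_{t'}$ and the second under $\sigma_t$ yields
\begin{equation*}
(t'-t)(1-b(t'))\leq\psi(t)-\psi(t')\leq K(t'-t)(1-b(t)).
\end{equation*}
Thus $\psi$ is Lipschitz. At points of differentiability, the two one-sided quotients give $b\leq\psi'\leq Kb$ below $a$, and $1-b\leq-\psi'\leq K(1-b)$ above $a$. With $L_\theta=\int_{\lo}^ab$ and $R_\theta=\int_a^{\hi}(1-b)$, it follows that
\begin{equation*}
L_\theta-KR_\theta\leq W_\theta(m'+a)-W_\theta(m)\leq KL_\theta-R_\theta.
\end{equation*}
Hence $C\geq a$ implies $KR_\theta\geq L_\theta$, and $C\leq a$ implies $KL_\theta\geq R_\theta$.

\emph{Step 3: aggregation.} Let $A=\{C\geq a\}$ and $\alpha=\Pr(A)$. Since $0\leq b\leq1$ and $\E b(t)=B_a(t)$,
\begin{equation*}
\E[\mathbf{1}_A(1-b(t))]\leq\min\{\alpha,1-B_a(t)\},\qquad
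\E[\mathbf{1}_Ab(t)]\geq(\alpha-1+B_a(t))_+.
\end{equation*}
So $\Phi_+(\alpha)\geq\E[\mathbf{1}_A(KR_\theta-L_\theta)]\geq0$, and $\alpha\leq\alpha_+$. The same argument for $\{C\leq a\}$, with $b$ and $1-b$ exchanged, gives $\Phi_-(\Pr(C\leq a))\geq0$. This proves (\ref{eq:Kbounds}).

\emph{Step 4: attainment.} Let $\mu$ be a stable rationalization. By (\ref{eq:Z}), $B_a(t)=\mu(Z\leq t)$ for almost every $t$. Rescale outcomes with $X\leq a$ so that $g_\omega(t)=t$ on $I$, and the others so that $f_\omega(s)=Ks$ on $[a-\hi,0]$. Extend the rescalings boundedly as in (\ref{eq:rescale}). Any lottery over these outcomes satisfies Assumption \ref{a:K}, and
\begin{equation*}
V_\omega(m)-V_\omega(m'+a)=K(Z-a)_+-(a-Z)_+.
\end{equation*}
If $\alpha_+=0$, equality is automatic. Otherwise let $\mu_1\leq\mu$ be the mass $\alpha_+$ of outcomes with the largest $Z$, splitting an atom if necessary. Thus $\mu_1(Z>t)=\min\{\alpha_+,\mu(Z>t)\}$. Give a fraction $\alpha_+$ of consumers the single plan $\mu_1/\alpha_+$, and give the rest, if any, the single plan $(\mu-\mu_1)/(1-\alpha_+)$. Demand is unchanged. For the first group,
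\begin{equation*}
W(m)-W(m'+a)=\Phi_+(\alpha_+)/\alpha_+\geq0.
\end{equation*}
Hence $\Pr(C\geq a)\geq\alpha_+$, and equality follows from Step 3. To attain $\alpha_-$, exchange the slopes $1$ and $K$ and pool the outcomes with the smallest $Z$. If $\mu$ is quasilinear, affine rescalings produce the same slopes, and choosing their constants so that $V_\omega(m)=0$ makes $W$ finite and Lipschitz. \hfill$\square$

\medskip
Theorem \ref{thm:K} is sharp for each $a$ separately. Unlike Theorem \ref{thm:main}, it does not describe the set of entire distributions. It does show that some restriction on the cardinal scale is needed.

\begin{corollary}[No identification without a cardinal restriction]
Suppose demand has a stable rationalization in which both $X<a$ and $X>a$ have positive probability. Under Assumptions \ref{a:pref} and \ref{a:opt} alone, this demand is generated by a population in which everyone has $C>a$, and by another in which everyone has $C<a$.
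\end{corollary}

\noindent\textbf{Proof.} Both $\E_\mu(Z-a)_+$ and $\E_\mu(a-Z)_+$ are positive, so $\Phi_+(1)>0$ and $\Phi_-(1)>0$ for large $K$. Apply the two constructions of Step 4. \hfill$\square$

\section{Extension and illustration}

\subsection{Arbitrary demand and finitely many budgets}

Search can make alternatives complements, so demand need not have a stable rationalization. The preceding bounds are then valid but may be slack.

\begin{example}[Complements]\upshape
Every consumer either takes alternative 0, with utility $x_0+1/4$, or commits to a shop that displays alternative 1 or 2 with equal probabilities, with utilities $x_1$ and $x_2$. Let $m=0$ and $\Delta=(0,-1,1)$. At $m(t)$ the shop is strictly better exactly when $|t|<1/2$, so $F$ puts equal mass on $-1/2$ and $1/2$. But everyone buys alternative 0 at both $m$ and $m'$, and its price is unchanged. In any population with this demand, the plan used at either budget does at least as well at the other. Hence $C=0$ almost surely.
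\end{example}

We now give an exact answer that needs neither a stable rationalization nor a continuum of prices. Suppose share vectors $q^1,\ldots,q^N$ are observed at distinct budgets $x^1,\ldots,x^N$. Call a population \emph{$K$-bounded} if it satisfies Assumptions \ref{a:pref} and \ref{a:opt} and each consumer has a $\lambda_\theta>0$ such that all difference quotients of all her utilities $U_j(\cdot;\eta)$ lie in $[\lambda_\theta,K\lambda_\theta]$. The case $K=1$ is quasilinearity.

Let $\rho(u)=\min\{u,Ku\}$. For $c\in I$, put $x^0=m$ and $x^{N+1}=m'+c$. Let $P(c)$ be the polytope of numbers $w^i$ and probability vectors $\pi^i$ on $\mathcal{J}$, $0\leq i\leq N+1$, such that $w^0=0$ and
\begin{equation}
w^l\geq w^i+\sum_j\pi^i_j\,\rho(x^l_j-x^i_j)\qquad\text{for all }i,l.\label{eq:afriat}
\end{equation}

\begin{theorem}[Exact identification from finite data]\label{thm:lp}
\leavevmode
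\begin{enumerate}
\item[(a)] A distribution $G$ on $I$ is that of $C$ in a $K$-bounded population generating the data if and only if there is a measurable selection $(w(c),\pi(c))\in P(c)$, for $G$-almost every $c$, with $w^{N+1}(c)=0$ and $\int\pi^i(c)\,G(dc)=q^i$ for $1\leq i\leq N$.
\item[(b)] If such populations exist, the largest value of $\Pr(C\leq a)$ among them, for $a\in I$, is the largest $\alpha\in[0,1]$ for which there are $(w,\pi),(\tilde w,\tilde\pi)\in P(a)$ with
\begin{equation*}
w^{N+1}\geq0,\qquad \alpha\pi^i+(1-\alpha)\tilde\pi^i=q^i\quad(1\leq i\leq N).
\end{equation*}
Replacing $w^{N+1}\geq0$ by $w^{N+1}\leq0$ gives the largest value of $\Pr(C\geq a)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Normalize $\lambda_\theta=1$. At $x^l$, a consumer can repeat the plan and the purchases she makes at $x^i$. A change $u$ in residual income changes utility by at least $\rho(u)$. Hence $w^i=W_\theta(x^i)-W_\theta(m)$ and $\pi^i=q(x^i;\theta)$ define a point of $P(c)$, and $w^{N+1}$ has the sign of $c-C(\theta)$. Each $P(c)$ is compact and convex. Taking $c=C(\theta)$ and averaging conditionally on $C$ proves necessity in (a). Taking $c=a$ and averaging over $\{C\leq a\}$ and over its complement shows that $\Pr(C\leq a)$ is feasible in (b). If either event is null, represent it by a consumer who always buys an alternative with $\Delta_j=\lo$.

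Conversely, take a point of $P(c)$ and construct a consumer with $N+2$ costless plans. Under plan $i$, her set is $\{j\}$ with probability $\pi^i_j$, and her utility from $j$ is $w^i+\rho(x_j-x^i_j)$. She is $K$-bounded, and
\begin{equation*}
W(x)=\max_i\Big\{w^i+\sum_j\pi^i_j\,\rho(x_j-x^i_j)\Big\}.
\end{equation*}
By (\ref{eq:afriat}), $W(x^i)=w^i$ and plan $i$ is optimal at $x^i$. Let her follow it there for $1\leq i\leq N$. Her choice probabilities are then $\pi^i$, and $c-C$ has the sign of $w^{N+1}$. Mixing such consumers with weights $G$, or with weights $\alpha$ and $1-\alpha$, proves sufficiency in both parts. The claim for $\Pr(C\geq a)$ is symmetric. \hfill$\square$

\medskip
In the variables $\alpha$, $\alpha(w,\pi)$ and $(1-\alpha)(\tilde w,\tilde\pi)$, part (b) is a linear program with $O(NJ)$ variables and $O(N^2+NJ)$ constraints. Two types of consumer suffice, and there is no need to enumerate choice patterns as in Kitamura and Stoye (2018).

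\subsection{A worked illustration}

Following Bhattacharya and Martin, consider the withdrawal of a \$7,500 vehicle credit. The numbers are hypothetical. Suppose demand has a quasilinear stable rationalization, and the share of eligible vehicles falls linearly from 30 percent to zero as their prices rise by \$7,500. Then $F(t)=0.7+0.3\,t/7500$ on $[0,7500]$.

Under Assumption \ref{a:neutral}, mean compensation is \$1,125, however buyers search. Distributional conclusions are less robust. The formula says that the median consumer loses nothing, and that a transfer of \$1,500 leaves 76 percent better off. By Corollary \ref{cor:main}, the median loss can be as large as \$2,250. By Theorem \ref{thm:K} with $K=1$, the share made better off by \$1,500 can be as small as 25 percent. The reason is that many people who end up with another vehicle may have valued the chance of finding a suitable subsidized one.

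Larger transfers give firmer conclusions. The formula says that \$5,000 leaves 90 percent better off. For $1\leq K\leq4$, solving $\Phi_+(\alpha)=0$ gives $\alpha_+=(1+\sqrt K)/10$. The sharp lower bound is thus 80 percent if each consumer's marginal utility is constant, and about 76 percent if it can vary by a factor of two.

\appendix
\numberwithin{proposition}{section}

\section{Changes in the menu}

Let the menu change from $M_0$ to $M_1$, with $M_0\cup M_1=\mathcal{J}$. Under menu $M_r$, a consumer with outcome $(\eta,S)$ buys from $S\cap M_r$, which we assume is nonempty. She has the same plans under each menu and may choose a different one. Put $m_j=-\infty$ for $j\notin M_0$ and $m'_j=-\infty$ for $j\notin M_1$, omitting such alternatives from $V_\omega$, and let $\Delta=m-m'$. Then $m(t)$ is a finite budget on the union menu, and (\ref{eq:B}) is the formula in Appendix B of Bhattacharya and Martin.

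\begin{proposition}[New and withdrawn products]
Suppose utility is quasilinear, Assumption \ref{a:opt} holds under $M_0$, $M_1$ and $\mathcal{J}$, and $X$ is uniformly integrable over each consumer's plans. Then the right-continuous version $F$ of $B$ is a distribution function. If its mean is finite, then $G\cx F$. If, in addition, demand has a quasilinear stable rationalization, every $G'\cx F$ is attained with the same demand.
\end{proposition}

\noindent\textbf{Proof.} Normalize $\lambda_\theta=1$ and let $\beta(\sigma)=\E_\sigma g_\omega(0)-k_\theta(\sigma)$. Relations (\ref{eq:class}), (\ref{eq:w}) and (\ref{eq:subgrad}) now hold for all real $t,t'$, with the same proofs. By uniform integrability, $\sup_\sigma\E_\sigma(t-X)_+\to0$ as $t\to-\infty$ and $\sup_\sigma\E_\sigma(X-t)_+\to0$ as $t\to\infty$. Hence $w(t)\to W_\theta(m)$ in the first limit and $w(t)-t\to W_\theta(m')$ in the second. Therefore
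\begin{equation*}
\int_{-\infty}^0b_\theta=w(0)-W_\theta(m),\qquad\int_0^\infty(1-b_\theta)=w(0)-W_\theta(m').
\end{equation*}
Both integrals are finite, so $F_\theta$ is a distribution function with mean $W_\theta(m)-W_\theta(m')=C$. Averaging and Jensen's inequality give the first two claims. For the last, repeat the proof of Theorem \ref{thm:main}(b), rescaling affinely so that $g_\omega(t)=t$. Then $|V_\omega(x)|$ is at most $|X|$ plus a constant depending on $x$, so all expectations are finite. \hfill$\square$

\section{Divisible goods}

The same budgets give a closed-form answer in the model of Sandomirskiy and Ushchev (2024). Consumers have homothetic preferences over $J$ divisible goods. Each is described by a positive, concave, nondecreasing, linearly homogeneous unit expenditure function $e_\theta$ on $\mathbb{R}^J_{++}$, normalized so that $e_\theta(p)=1$. Weight consumers by income. As those authors show using Shephard's lemma, two populations have the same market demand at almost all prices if and only if they have the same function $\E\log e_\theta$. Let $D_\theta=\log e_\theta(p')$ be the log change in the cost of living.

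\begin{proposition}[The distribution of cost-of-living changes]
Suppose market demand can be generated by consumers with linear utilities, and let $F$ be the distribution of $D$ among them. The distributions of $D$ in homothetic populations with this market demand are exactly the $G\cx F$.
\end{proposition}

\noindent\textbf{Proof.} Monotonicity and homogeneity give $|\log e_\theta(r)|\leq\max_j|\log(r_j/p_j)|$, so expectations exist. They also give
\begin{equation*}
\min\{t,D_\theta\}\geq\log e_\theta\big((\exp(t)\,p)\wedge p'\big).
\end{equation*}
Equality holds for linear consumers, whose unit expenditure has the form $\min_jr_j/v_j$. It holds for all consumers once $\exp(t)\,p\geq p'$. The expectation of the right side is determined by market demand. Thus $\int\min\{t,u\}\,dG(u)\geq\int\min\{t,u\}\,dF(u)$ for all $t$, and the means are equal. This is equivalent to $G\cx F$.

Conversely, split the linear population into distributions $\sigma_c$, $c\sim G$, with $\E_{\sigma_c}D=c$, as in Theorem \ref{thm:main}(b). Put $e_c=\exp(\E_{\sigma_c}\log e_\theta)$. A geometric mean preserves positivity, concavity, monotonicity and homogeneity, so $e_c$ is a unit expenditure function. The new population has the same $\E\log e$, and $D_c=c$. \hfill$\square$

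\medskip
The hypothesis holds for CES demand with elasticity of substitution above one (Anderson et al., 1992). Sandomirskiy and Ushchev give two-good examples in which linear consumers attain the extreme welfare values. The proposition shows that, whenever they can generate market demand, they do so for every convex function of $D$ and any number of goods.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Afriat, S. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8.

Allen, R. (2024). Exogenous consideration and extended random utility. arXiv:2405.13945.

Allen, R. and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87.

Anderson, S., A. de Palma and J.-F. Thisse (1992). \emph{Discrete Choice Theory of Product Differentiation}. MIT Press.

Armstrong, M. (2017). Ordered consumer search. \emph{Journal of the European Economic Association} 15.

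Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83.

Bhattacharya, D. (2018). Empirical welfare analysis for discrete choice: some general results. \emph{Quantitative Economics} 9.

Bhattacharya, D. and R. J. Martin (2026). Unobserved consideration and consumer welfare. arXiv:2611.07774.

Brown, D. and C. Calsamiglia (2007). The nonparametric approach to applied welfare analysis. \emph{Economic Theory} 31.

Cap\'eau, B., L. De Sadeleer and S. Maes (2023). Identifying the distribution of welfare from discrete choice. arXiv:2303.02645.

Choi, M., A. Y. Dai and K. Kim (2018). Consumer search and price competition. \emph{Econometrica} 86.

Dagsvik, J. and A. Karlstr\"om (2005). Compensating variation and Hicksian choice probabilities in random utility models that are nonlinear in income. \emph{Review of Economic Studies} 72.

Fosgerau, M., E. Melo, A. de Palma and M. Shum (2020). Discrete choice and rational inattention: a general equivalence result. \emph{International Economic Review} 61.

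Fukasawa, T. (2026). Welfare analysis in non-quasi-linear discrete choice models and quasi-linear approximation. arXiv:2612.42658.

Gentzkow, M. and E. Kamenica (2016). A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review} 106.

Hausman, J. and W. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84.

Kang, Z. Y. and S. Vasserman (2025). Robustness measures for welfare analysis. \emph{American Economic Review} 115.

Kitamura, Y. and J. Stoye (2018). Nonparametric analysis of random utility models. \emph{Econometrica} 86.

Kleinberg, R., B. Waggoner and E. G. Weyl (2016). Descending price optimally coordinates search. \emph{ACM Conference on Economics and Computation}.

Kocourek, P., J. Steiner and C. Stewart (2024). Boundedly rational demand. \emph{Theoretical Economics} 19.

Mat\v{e}jka, F. and A. McKay (2015). Rational inattention to discrete choices: a new foundation for the multinomial logit model. \emph{American Economic Review} 105.

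Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70.

Sandomirskiy, F. and P. Ushchev (2024). The geometry of consumer preference aggregation. arXiv:2405.06108.

Small, K. and H. Rosen (1981). Applied welfare economics with discrete choice models. \emph{Econometrica} 49.

Stigler, G. (1961). The economics of information. \emph{Journal of Political Economy} 69.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.

Weitzman, M. (1979). Optimal search for the best alternative. \emph{Econometrica} 47.

Willig, R. (1976). Consumer's surplus without apology. \emph{American Economic Review} 66.
\par}

\end{document}
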